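\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{Def}{Definition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newcommand{\de}{\mathrm{d}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\one}{\mathbf{1}}

\begin{document}
\title{Polling systems in heavy traffic: the Bessel limit and the averaging principle for any number of queues}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study a single server that attends several queues and loses time whenever it moves between them. For two queues, Coffman, Puhalskii and Reiman showed that in heavy traffic the total workload converges to a Bessel process with drift, while the individual workloads average out along a fluid cycle. They conjectured the same behaviour for any number of queues.

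We prove this conjecture. We allow any mixture of gated and exhaustive visits, any polling table or Markovian routing of the server, and any input satisfying a functional limit theorem with continuous limit. For renewal input with finite variances we also determine the heavy-traffic limit of the long-run laws of workloads and waiting times, which proves a conjecture of Olsen and van der Mei. The method is to treat the total workload as a slow variable, conserved by the fluid dynamics, and to average on the clock that counts the visits of the server.
\end{abstract}

\section{Introduction}
A shared resource can often attend to only one kind of demand at a time, and needs time to pass from one kind to another. A machine has to be set up for each product, and a road junction has to be cleared between green phases. \emph{Polling systems} are the standard models of this situation: one server visits $K$ queues, and consecutive visits are separated by \emph{switchover times}. An \emph{exhaustive} visit lasts until the queue is empty, while a \emph{gated} visit serves only the jobs found at its start. The order of the visits may be cyclic, may follow a periodic list called a \emph{polling table}, or may be chosen by a Markov chain. See \cite{Takagi,BB} for surveys.

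With Poisson arrivals and periodic routing, the queue lengths at the start of each cycle form a multitype branching process with immigration \cite{Resing}. The heavy-traffic limits of the stationary laws can then be computed with generating functions \cite{OM03,Mei}. For other arrival processes this structure is lost, and the main tool is the \emph{heavy-traffic averaging principle} of Coffman, Puhalskii and Reiman. It says that, when the load is close to one, the total workload diffuses slowly while its division among the queues runs quickly around a deterministic cycle.

These authors proved the principle for two exhaustive queues, first without switchover times \cite{CPR95} and then with them \cite{CPR98}, and conjectured it for every $K$. Switchover times change the nature of the limit, from a reflected Brownian motion to a Bessel process with drift. Jennings \cite{Jennings} treated any number of queues when the switchover times are zero. With positive switchover times and $K\geq3$ the statement has, to our knowledge, remained a conjecture, although scheduling rules \cite{MRW} and approximation formulas \cite{BWAW} are built on it. Olsen and van der Mei \cite{OM05} used it to conjecture the limit law of the stationary waiting time for renewal arrivals and general polling tables; this requires in addition an exchange of the heavy-traffic and long-time limits. The limit of the \emph{mean} waiting time in cyclic systems is obtained in \cite{MW}. For Markovian routing, the closest heavy-traffic result we know concerns two queues with Poisson arrivals \cite{DBM}.

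\smallskip
In this paper we prove both conjectures, for a server driven by an arbitrary finite irreducible Markov chain. Theorem \ref{main} gives the limit of the total workload together with the averaging principle for individual workloads and waiting times. It needs no independence within the input, and only a finite mean for the switchover times. Theorem \ref{steady} gives the long-run laws for renewal input. Both concern convergence in distribution; we do not address convergence of moments.

Our starting point is the method used by Aleandri and Minelli \cite{AM}, extending \cite{DPT}, for an opinion dynamics model with periodic mean field limit. They take a conserved quantity of the macroscopic equation as a slow variable. They then compare the system, over short time intervals, with a motion in which this variable is frozen, and allow the speed of the fast motion to depend on the state. Here the conserved quantity is the total workload. The difficulty is that the frequency of the fast motion blows up as the workload tends to zero, and the limit process may reach zero, so we cannot stop the process before the boundary as in \cite{AM}. We average instead on the clock that counts visits. On this clock the singularity disappears, and the limit solves an ordinary differential equation driven by the input. That equation is of the Lamperti type studied in \cite{CPU}, and its uniqueness rests on a monotonicity familiar from multivalued Skorokhod problems \cite{Cepa}.

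One consequence is that, near saturation, the routing of the server and the service rules affect the total workload through a single number, which is found by solving a finite linear system.

\section{The model and its fluid approximation}
Fix $K\geq2$ and a vector $\rho=(\rho_1,\dots,\rho_K)$ with positive entries and sum $1$. We write $|\cdot|$ for the $\ell^1$ norm, $e_k$ for the basis vectors of $\R^K$, and $\Delta$ for the set of probability vectors.

\paragraph{Microscopic system:}
Let $\cJ$ be a finite set of \emph{stages}. Each stage $i$ is labelled gated or exhaustive and refers to a queue $q(i)$; every queue has at least one stage. Let $(J_j)_{j\geq0}$ be an irreducible Markov chain on $\cJ$ with transition matrix $P$ and invariant law $\pi$. Given this chain, the switchover times $S_j\geq0$ are independent, and the law of $S_j$ depends only on $J_j$. We assume
\[
0<s:=\E_\pi S_0<\infty ,
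\]
and call $(J_j,S_j)_{j\geq0}$ the \emph{schedule}. Polling tables correspond to cyclic permutation matrices $P$. Switchover times that also depend on the destination are included by taking pairs of consecutive stages as stages.

We consider a sequence of systems indexed by $n$. Jobs of positive size arrive at each queue one at a time and are served there in order of arrival, at unit speed. Let $A^n_k(t)$ be the work brought to queue $k$ during $[0,t]$, including the initial work $A_k^n(0)$, and let $N^n_k(t)$ be the number of arrivals in $(0,t]$. We denote by $W^n_k(t)$ the unfinished work at queue $k$, and by $\omega^n_{k,m}$ the waiting time of the $m$-th job arriving there.

Visit $j$ starts at time $T_j$, with $T_0=0$, and takes place at queue $k=q(J_j)$. Its duration is
\[
D_j=W^n_k(T_j)\quad\text{(gated)},\qquad D_j=\inf\{t\geq0:W^n_k(T_j+t)=0\}\quad\text{(exhaustive)},
\]
and $T_{j+1}=T_j+D_j+S_j$. The server keeps moving when the system is empty. We put $J^n(t)=J_j$ for $T_j\leq t<T_{j+1}$, and let $I^n(t)$ be the time spent in switchovers during $[0,t]$. Finally, for given $\lambda_k>0$, we set
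\[
X^n_k(t)=\frac{A^n_k(n^2t)-\rho_kn^2t}{n},\qquad
Z^n_k(t)=\frac{N^n_k(n^2t)-\lambda_kn^2t}{n},\qquad
V^n(t)=\frac{|W^n(n^2t)|}{n}.
\]
A bar denotes the sum of the coordinates, as in $\bar X^n=\sum_kX^n_k$. Since the server is always either working or switching,
\begin{equation}\label{balance}
V^n(t)=\bar X^n(t)+\tfrac1n I^n(n^2t).
\end{equation}
We use two sets of assumptions.
\begin{itemize}
\item[(A)] The pair $(X^n,Z^n)$ converges weakly in the Skorokhod space to a process $(X,Z)$ with continuous paths. The stage $J_0$ may depend on $n$ and on the input; given $J_0$, the schedule is independent of the input.
\item[(R)] The system starts empty, from a fixed stage, and $n\geq2$. At queue $k$ the interarrival times are $\xi_{k,m}/(1-1/n)$ and the job sizes are $b_{k,m}$. The sequences $(\xi_{k,m})_m$ and $(b_{k,m})_m$ are i.i.d., positive, and independent of one another and of the schedule. They have means $1/\lambda_k$ and $\rho_k/\lambda_k$. These variables and the switchover times have finite second moments, and
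\[
\sigma^2:=\sum_k\lambda_k\big(\operatorname{Var}b_{k,1}+\rho_k^2\operatorname{Var}\xi_{k,1}\big)>0 .
\]
\end{itemize}
Under (R) the load is $1-1/n$. The functional central limit theorem for renewal-reward processes \cite[Ch.~7]{Whitt} shows that (A) holds, with $\bar X(t)=\sigma B(t)-t$ for a standard Brownian motion $B$.

\paragraph{Macroscopic system:}
Suppose that work flows into queue $k$ at the constant rate $\rho_k$ and that switchovers take no time. During a visit to queue $k$ the workload vector $w$ then moves with velocity $\rho-e_k$. In particular, \emph{the total workload $|w|$ is conserved}. A visit of stage $i$ that starts from $w$ has duration $\ell_i(w)$ and ends at $M_iw$, where
\[
\ell_i(w)=h_i\,w_{q(i)},\qquad M_iw=w+\ell_i(w)(\rho-e_{q(i)}).
\]
Here $h_i=1$ if $i$ is gated and $h_i=1/(1-\rho_{q(i)})$ if $i$ is exhaustive. The matrices $M_i$ are nonnegative and their columns sum to $1$. For such a matrix we use the Dobrushin coefficient
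\[
\tau(M)=\sup\{|Mz|:\ \bar z=0,\ |z|\leq1\},
\]
which is submultiplicative and at most $1$.

\begin{prop}\label{contraction}
If the stages $i_1,\dots,i_m$ visit every queue, then
$\tau(M_{i_m}\cdots M_{i_1})\leq1-c_0$, where $c_0=\min_ih_i\cdot\min_k\rho_k$.
\end{prop}
\begin{proof}
Let $r$ be the queue whose first visit comes last, say at position $l$, and put $M=M_{i_{l-1}}\cdots M_{i_1}$. Follow the vector $e_k$ through these $l-1$ steps. A coordinate can decrease only when its queue is visited, so coordinate $r$ never decreases. If $k=r$, it stays at least $1$. If $k\neq r$, the first visit to $k$ adds at least $c_0$ to it. Hence every entry in row $r$ of $M$ is at least $c_0$.

Subtracting $c_0$ from this row leaves a nonnegative matrix with column sums $1-c_0$, and does not change $Mz$ when $\bar z=0$. So $\tau(M)\leq1-c_0$, and submultiplicativity concludes.
\end{proof}

\section{Ergodicity of the fluid dynamics}
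In this section we find the law with respect to which the fast motion will be averaged. Put
\[
\tau_{j,L}=\tau(M_{J_{j+L-1}}\cdots M_{J_j}),
\]
and consider a stationary version of the schedule, indexed by $\mathbb Z$. Some finite word of positive probability visits every queue, and almost surely it occurs infinitely often in both time directions. By Proposition \ref{contraction}, $\tau_{j,L}$ and $\tau_{j-L,L}$ tend to $0$ as $L\to\infty$. The nested compact sets $M_{J_{j-1}}\cdots M_{J_{j-L}}\Delta$ therefore shrink to a point $Y_j$. The sequence $(J_j,Y_j)$ is stationary and $Y_{j+1}=M_{J_j}Y_j$.

Let $\mu$ be the law of $(J_0,Y_0)$, and let
\[
\kappa=\int\ell_i(y)\,\mu(\de i,\de y)
\]
be the mean duration of a visit when the total workload is $1$.

\begin{Def}
Given a realization of the schedule, let $y_0=\rho$ and $y_{j+1}=M_{J_j}y_j$. The realization is \emph{regular} if:
\begin{itemize}
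\item[i)] $\frac1m\sum_{j<m}S_j\to s$;
\item[ii)] $\frac1m\sum_{j<m}\varphi(J_j,y_j)\to\int\varphi\,\de\mu$ for every continuous $\varphi$ on $\cJ\times\Delta$;
\item[iii)] $\lim_{L\to\infty}\limsup_{m\to\infty}\frac1m\sum_{j<m}\tau_{j,L}=0$.
\end{itemize}
\end{Def}

\begin{prop}\label{regular}
From every initial stage, the schedule is almost surely regular. Moreover $\kappa>0$ and
\begin{equation}\label{share}
\int\one_{\{q(i)=k\}}\,\ell_i(y)\,\mu(\de i,\de y)=\kappa\rho_k,\qquad k=1,\dots,K.
\end{equation}
\end{prop}
\begin{proof}
The stationary schedule is ergodic. Birkhoff's theorem gives i), and gives ii) with $Y_j$ in place of $y_j$, for a countable dense set of functions $\varphi$ and hence for all. Since $|y_j-Y_j|\leq2\tau_{0,j}\to0$, ii) follows. The averages in iii) converge to $\E\tau_{0,L}$, which tends to $0$ by dominated convergence. Every stage has positive probability under $\pi$, so we may condition on $J_0$.

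Identity \eqref{share} is the relation $\E(Y_1-Y_0)=0$. If $\kappa=0$, then $Y_j$ does not depend on $j$ and its coordinate $q(J_j)$ vanishes for every $j$. This is impossible, because every queue is visited.
\end{proof}

We can now define the constant
\begin{equation}\label{beta}
\beta=s/\kappa
\end{equation}
and the probability measure $\nu$ on $\cJ\times\Delta$ that describes the fluid system at a typical time:
\[
\int f\,\de\nu=\frac1\kappa\int\!\!\int_0^{\ell_i(y)}f\big(i,\,y+u(\rho-e_{q(i)})\big)\,\de u\,\mu(\de i,\de y).
\]
By \eqref{share}, $\nu\{q(i)=k\}=\rho_k$. We denote by $\nu_k$ the law of $y_k/\rho_k$ under $\nu$, conditioned on $q(i)=k$.

\begin{remark}
We have $\kappa=\sum_i\ell_i(m_i)$, where the vectors $m_i=\E[Y_0;J_0=i]$ form the unique nonnegative solution of
\[
m_{i'}=\sum_iP(i,i')M_im_i,\qquad\sum_i|m_i|=1.
\]
They solve this system by the Markov property. Conversely, a nonnegative solution has $|m_i|=\pi_i$. Iterating the system $L$ times and letting $L\to\infty$ then identifies it with $\E[Y_0;J_0=i]$.
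\end{remark}

\section{Heavy traffic: fluctuations across the fluid orbits}
We now turn to the time scale $n^2$, on which the total workload moves. When it equals $nv$, an average visit lasts about $\kappa nv$ and is followed by a switchover of mean $s$. So $V^n$ should feel an upward drift $\beta/v$. This drift is singular at $0$. Counted per visit, however, the lost time is simply $s$, whatever the workload. For this reason we first describe the system as a function of the number of visits.

\subsection{A change of clock for the microscopic system}\label{clock}
We work here in a deterministic setting. Fix a regular schedule, and inputs for which $(X^n,Z^n)$ converges locally uniformly to a continuous pair $(X,Z)$. Fix also a horizon $\bar t$. After time $n^2\bar t$ we replace the input by a flow of work at the constant rates $\rho_k$. The definition of the visits still makes sense, and the system is unchanged up to that time. Now $X^n$ is constant on $[\bar t,\infty)$, so it converges uniformly on $[0,\infty)$ to a bounded, uniformly continuous limit.

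Omitting the index $n$, put
\[
t_j=T_j/n^2,\qquad w_j=W^n(T_j)/n,\qquad v_j=|w_j| .
\]
By \eqref{balance}, the slow variable satisfies the exact equation
\begin{equation}\label{slow}
v_j=\bar X^n(t_j)+\frac1n\sum_{l<j}S_l .
\end{equation}

\begin{prop}\label{step}
For every $\bar u>0$, uniformly in $j\leq\bar un$, we have $v_j=O(1)$, $S_j=o(n)$, $D_j=O(n)$ and
\begin{align}
D_j/n&=\ell_{J_j}(w_j)+o(1),\label{duration}\\
W^n(T_j+nu)/n&=w_j+u(\rho-e_{q(J_j)})+o(1),\qquad0\leq u\leq D_j/n,\label{during}\\
w_{j+1}&=M_{J_j}w_j+o(1).\label{next}
\end{align}
\end{prop}
\begin{proof}
Condition i) gives $S_j=o(n)$ and, with \eqref{slow}, $v_j=O(1)$. Let $k=q(J_j)$. During the visit,
\begin{equation}\label{exact}
W^n(T_j+nu)/n=w_j+u(\rho-e_k)+X^n(t_j+u/n)-X^n(t_j).
\end{equation}
If the visit is gated, \eqref{duration} holds with no error. If it is exhaustive, it ends in finite time because $X^n$ is bounded. As $W_k^n$ is right-continuous with no downward jumps, it vanishes at the end of the visit, and
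\[
(1-\rho_k)D_j/n=w_{j,k}+X^n_k(t_j+D_j/n^2)-X^n_k(t_j).
\]
In both cases $D_j=O(n)$. Thus $t_{j+1}-t_j=O(1/n)$, and the oscillation of $X^n$ on $[t_j,t_{j+1}]$ tends to $0$ uniformly in $j$. This gives \eqref{duration} and \eqref{during}. The work arriving during the switchover is $\rho S_j+o(n)=o(n)$, which gives \eqref{next}.
\end{proof}

\subsection{Main results}
Given a continuous function $x$ with $x(0)\geq0$, consider the problem of finding continuous functions $V\geq0$ and $I$ such that
\begin{equation}\label{limit}
V=x+I,\qquad I\text{ is nondecreasing},\qquad I(0)=0,\qquad\int_0^tV\,\de I=\beta t\quad(t\geq0).
\end{equation}
Proposition \ref{wellposed} below shows that it has exactly one solution.

\begin{theorem}\label{main}
Assume {\rm(A)}, and let $V$ solve \eqref{limit} with $x=\bar X$. Let $f$ on $\cJ\times\R_+^K$ and $g$ on $\R_+$ be bounded and continuous. Then, jointly, as processes in $t$ and for the locally uniform topology:
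\begin{align*}
&{\rm(a)}&V^n(t)&\Rightarrow V(t);\\
&{\rm(b)}&\int_0^tf\Big(J^n(n^2r),\frac{W^n(n^2r)}n\Big)\de r&\Rightarrow\int_0^t\!\!\int f\big(i,V(r)y\big)\,\nu(\de i,\de y)\,\de r;\\
&{\rm(c)}&\frac1{n^2}\sum_{m\leq N^n_k(n^2t)}g\Big(\frac{\omega^n_{k,m}}n\Big)&\Rightarrow\lambda_k\int_0^t\!\!\int g\big(V(r)\xi\big)\,\nu_k(\de\xi)\,\de r,\qquad k=1,\dots,K.
\end{align*}
If $\bar X(t)=V(0)+\sigma B(t)+ct$, with $\sigma>0$ and $B$ a Brownian motion independent of $V(0)$, then $V$ is the Bessel process with drift
\begin{equation}\label{bessel}
\de V=\Big(c+\frac\beta V\Big)\de t+\sigma\,\de B,\qquad V\geq0,
\end{equation}
of dimension $1+2\beta/\sigma^2$.
\end{theorem}

In (c) we put $g(\infty)=0$, in case a job is never served.

\begin{theorem}\label{steady}
Assume {\rm(R)}, and let $\Gamma$ have the gamma law with shape $1+2\beta/\sigma^2$ and rate $2/\sigma^2$. For $f,g$ as above and any horizons $H_n$ with $H_n/n^2\to\infty$,
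\begin{align*}
\frac1{H_n}\int_0^{H_n}\E f\Big(J^n(t),\frac{W^n(t)}n\Big)\de t&\longrightarrow\int\E f(i,\Gamma y)\,\nu(\de i,\de y),\\
\frac1{\lambda_kH_n}\,\E\sum_{m\leq N^n_k(H_n)}g\Big(\frac{\omega^n_{k,m}}n\Big)&\longrightarrow\int\E g(\Gamma\xi)\,\nu_k(\de\xi).
\end{align*}
\end{theorem}

The horizons may grow arbitrarily fast. Hence, whenever the $n$-th system has long-run laws for its workloads and waiting times, these laws converge after division by $n$. In particular, $(1-\text{load})$ times the stationary waiting time at queue $k$ converges in law to $\Gamma\,\Xi_k$, where $\Xi_k$ has law $\nu_k$ and is independent of $\Gamma$.

The theorems are proved in subsections \ref{proofmain} and \ref{proofsteady}, by means of the averaging principle of subsection \ref{averaging} and the following facts about \eqref{limit}.

\paragraph{The limit process.}
\begin{prop}\label{wellposed}
Let $x$ be continuous with $x(0)\geq0$.
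\begin{itemize}
\item[1)] Suppose that $x$ is bounded and that a continuous function $\theta\geq0$ satisfies
\begin{equation}\label{lamperti}
v(u):=x(\theta(u))+su\geq0,\qquad\theta(u)=\kappa\int_0^uv(r)\,\de r\qquad(u\geq0).
\end{equation}
Then $\theta$ is an increasing homeomorphism of $[0,\infty)$, and $V=v\circ\theta^{-1}$, $I=s\theta^{-1}$ solve \eqref{limit}.
\item[2)] Problem \eqref{limit} has exactly one solution. The solutions for two functions $x,x'$ satisfy $\sup_{[0,t]}|I-I'|\leq\sup_{[0,t]}|x-x'|$.
\item[3)] In the Brownian case of Theorem \ref{main}, $V$ solves \eqref{bessel}.
\end{itemize}
\end{prop}
\begin{proof}
1) If $\theta$ were constant on an interval, then $v$ would vanish there by the second relation and have slope $s$ by the first. So $\theta$ is strictly increasing. It is unbounded because $v(u)\geq su-\sup|x|$. Finally,
\[
\int_0^tV\,\de I=s\int_0^{\theta^{-1}(t)}v(u)\,\de u=\frac s\kappa\,t .
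\]

2) For any solution, the identity $V\de I=\beta\,\de r$ shows that $V>0$ almost everywhere. It also gives $\de I\geq\beta\,\de r/V$, with equality on $\{V>0\}$. Let $\eta=\sup_{[0,t]}|x-x'|$, and suppose that $I(t_1)-I'(t_1)>\eta$ for some $t_1\leq t$. Let $a<t_1$ be the last time at which $I-I'\leq\eta$. On $(a,t_1]$ we have $V>V'\geq0$, hence
\[
\de I=\beta\,\de r/V\leq\beta\,\de r/V'\leq\de I'.
\]
Thus $I-I'$ does not increase on $[a,t_1]$, a contradiction. By symmetry the estimate follows, and with it uniqueness.

For existence we may assume that $x$ is bounded, since the estimate allows us to patch solutions on increasing intervals. By Peano's theorem, the equation $\theta'(u)=\kappa\,(x(\theta(u))+su)^+$, $\theta(0)=0$, has a global solution. On a maximal interval where $v=x\circ\theta+su$ is negative, $\theta$ would be constant and $v$ would increase from the value $0$, which is absurd. So \eqref{lamperti} holds and 1) applies.

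3) By 2), $V$ is adapted, so it is a continuous semimartingale. Its local times $L^a_t$ have a version that is right-continuous in $a$, with
\[
L^0_t-L^{0-}_t=2\int_0^t\one_{\{V=0\}}(\de I+c\,\de r)
\]
\cite[Ch.~VI, Theorem 1.7]{RY}. Here $L_t^{0-}=0$. The occupation formula gives
\[
\int_0^\infty L^a_t\,\frac{\de a}a=\sigma^2\int_0^t\frac{\de r}{V}\leq\frac{\sigma^2I(t)}\beta<\infty,
\]
so $L^0_t=0$. Therefore $\de I$ does not charge $\{V=0\}$, and $\de I=\beta\,\de r/V$.
\end{proof}

\paragraph{The limit process in the cyclic case.}
For a polling table, $Y_j$ is a function of $J_j$, so the fluid system has a single periodic orbit on $\Delta$. Then $\nu$ is the time average along this orbit and $\nu_k$ is a finite mixture of uniform laws, with one component for each visit to queue $k$.

Suppose that each queue is visited once per cycle. Let $C=K\kappa$ be the period of the orbit and $R=Ks$ the mean switchover time per cycle. By \eqref{share}, the visit to queue $k$ lasts $\rho_kC$. Its workload therefore moves linearly back and forth between $0$ and $\rho_k(1-\rho_k)C$ if it is exhaustive, and between $\rho_k^2C$ and $\rho_kC$ if it is gated. The time averages of these workloads add up to $1$. Hence $C=1/\delta$ and $\beta=R\delta$, where
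\[
\delta=\frac12\sum_{k\text{ exhaustive}}\rho_k(1-\rho_k)+\frac12\sum_{k\text{ gated}}\rho_k(1+\rho_k).
\]
When all queues are exhaustive, \eqref{bessel} is the diffusion predicted in \cite{CPR98}. The limiting stationary waiting time is the product of two independent variables, as predicted in \cite{OM05}. The first is gamma with shape $1+2R\delta/\sigma^2$ and rate $2\delta/\sigma^2$. The second is uniform on $[0,1-\rho_k]$ at an exhaustive queue, and on $[\rho_k,1]$ at a gated one.

\subsection{An averaging principle}\label{averaging}
As in \cite{AM}, we compare the system with one whose slow variable is piecewise constant. Errors of size $o(1)$ at each of about $n$ steps are harmless, because the fluid dynamics forgets them.

\begin{theorem}\label{avg}
Fix a regular schedule. Let $w_j=w^n_j\in\R^K_+$ satisfy \eqref{next} uniformly in $j\leq\bar un$, for every $\bar u$. Suppose that $|w_{\lfloor nu\rfloor}|\to v(u)$ locally uniformly, with $v$ continuous. Then, for every continuous $F$ on $\cJ\times\R_+^K$, locally uniformly in $u$,
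\[
\frac1n\sum_{j<nu}F(J_j,w_j)\longrightarrow\int_0^u\!\!\int F\big(i,v(r)y\big)\,\mu(\de i,\de y)\,\de r .
\]
\end{theorem}
\begin{proof}
Fix $\bar u$ and put $\zeta_j=w_j-|w_j|y_j$. These vectors are bounded for $j\leq\bar un$, and their coordinates sum to zero. From \eqref{next} we get $|w_{j+1}|=|w_j|+o(1)$, and so $\zeta_{j+1}=M_{J_j}\zeta_j+o(1)$. For each fixed $L$ it follows that
\[
|\zeta_{j+L}|\leq\tau_{j,L}|\zeta_j|+o(1),
\]
uniformly in $j\leq\bar un$. Sum over $j$, let $n\to\infty$ and then $L\to\infty$. By iii),
\[
\frac1n\sum_{j<\bar un}|\zeta_j|\longrightarrow0 .
\]
On a compact set, for each $\eta>0$ there is $C_\eta$ such that $|F(i,w)-F(i,w')|\leq\eta+C_\eta|w-w'|$. Hence we may replace $w_j$ by $v(j/n)y_j$ in the sum.

Now divide $[0,\bar u]$ into finitely many short intervals, and freeze $v$ on each interval $[a,b)$ at the value $v(a)$. The resulting error is uniformly small with the mesh. By ii),
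\[
\frac1n\sum_{an\leq j<bn}F\big(J_j,v(a)y_j\big)\longrightarrow(b-a)\int F\big(i,v(a)y\big)\,\mu(\de i,\de y).
\]
Letting the mesh tend to $0$ gives the limit for each $u$. The convergence is uniform because the summands are bounded.
\end{proof}

\subsection{Proof of Theorem \ref{main}}\label{proofmain}
It is enough to argue along a subsequence on which $(X^n,Z^n,J_0)$ converges in law. By Skorokhod's representation theorem we may assume that it converges almost surely, so that $J_0$ is eventually constant. Independently of these variables, take one schedule for each initial stage, and let the $n$-th system use the one that starts from its $J_0$. This does not change the law of any system, and by Proposition \ref{regular} all these schedules are almost surely regular.

We are thus in the setting of subsection \ref{clock}. Since $\bar t$ is arbitrary, it suffices to prove that (a), (b) and (c) hold as deterministic limits, uniformly on compact subsets of $[0,\bar t)$.

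\paragraph{Compactness.}
Let $\theta^n(u)=t_{\lfloor nu\rfloor}$. By Proposition \ref{step}, $t_{j+1}-t_j=O(1/n)$ uniformly in $j\leq\bar un$. By the Arzel\`a--Ascoli theorem, every subsequence has a further subsequence along which $\theta^n$ converges locally uniformly to a continuous nondecreasing function $\theta$. By \eqref{slow} and i), along this subsequence
\[
v_{\lfloor nu\rfloor}\longrightarrow v(u):=\bar X(\theta(u))+su
\]
locally uniformly. In particular $v\geq0$.

\paragraph{Identification of the limit.}
By \eqref{duration} and Theorem \ref{avg},
\[
\theta^n(u)=\frac1{n^2}\sum_{j<\lfloor nu\rfloor}(D_j+S_j)
=\frac1n\sum_{j<nu}\ell_{J_j}(w_j)+o(1)\longrightarrow\kappa\int_0^uv(r)\,\de r .
\]
So \eqref{lamperti} holds. By Proposition \ref{wellposed}, $\theta$ is a homeomorphism and $s\theta^{-1}=I$, where $(V,I)$ solves \eqref{limit} for $x=\bar X$. This determines $\theta$, so the whole sequence converges.

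Let $j^n(t)$ be the index $j$ with $t_j\leq t<t_{j+1}$. Then $j^n(t)/n\to\theta^{-1}(t)$ locally uniformly. By i) we get $I^n(n^2t)/n\to s\theta^{-1}(t)=I(t)$, and \eqref{balance} proves (a).

\paragraph{Averaging of the workloads.}
Define
\[
F(i,w)=\int_0^{\ell_i(w)}f\big(i,w+u(\rho-e_{q(i)})\big)\,\de u .
\]
Before time $n^2t$ there are $O(n)$ visits, and the switchovers occupy a total time $O(n)$. By \eqref{duration} and \eqref{during}, the left side of (b) equals
\[
\frac1n\sum_{j<j^n(t)}F(J_j,w_j)+o(1).
\]
The definition of $\nu$ gives $\int F(i,vy)\,\de\mu=\kappa v\int f(i,vy)\,\de\nu$ for $v\geq0$. By Theorem \ref{avg}, the last display therefore converges to
\[
\int_0^{\theta^{-1}(t)}\kappa v(u)\int f\big(i,v(u)y\big)\,\nu(\de i,\de y)\,\de u .
\]
The substitution $r=\theta(u)$ proves (b).

\paragraph{Averaging of the waiting times.}
The first visit to queue $k$ has an index that does not depend on $n$. It ends by time $O(n)$, and by then the initial work has left this queue. Consider times $r$ between the end of that visit and $n^2\bar t$.

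Let $Q(r)$ be the number of jobs that have arrived at queue $k$ by time $r$ and have not started service before $r$. Let $\alpha(r)$ be the age of the oldest of them, with $\alpha(r)=0$ if there is none. A job that starts service at time $r$ has waited exactly $\alpha(r)$. Job sizes are uniformly $o(n)$, because $X$ is continuous. Since service is in order of arrival,
\[
W^n_k(r)=A^n_k(r)-A^n_k(r-\alpha(r))+o(n),\qquad Q(r)=N^n_k(r)-N^n_k(r-\alpha(r))+O(1).
\]
As $X^n$ and $V^n$ are bounded on $[0,\bar t]$, the first identity gives $\alpha(r)=O(n)$. The continuity of $X$ and $Z$ then gives, uniformly in $r$,
\begin{equation}\label{age}
\alpha(r)=\frac{W^n_k(r)}{\rho_k}+o(n),\qquad Q(r)=\frac{\lambda_k}{\rho_k}W^n_k(r)+o(n).
\end{equation}
Let $r<r'$ belong to one visit to queue $k$. By \eqref{during} and \eqref{age}, the number of services started in $[r,r')$ is
\[
N^n_k(r')-N^n_k(r)-Q(r')+Q(r)=\frac{\lambda_k}{\rho_k}(r'-r)+o(n).
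\]
Cut the visit into pieces of length $\eta n$. On each piece $W_k^n/n$ varies by at most $\eta+o(1)$. Letting $\eta\to0$ after $n\to\infty$, we find that the sum of $g(\omega^n_{k,m}/n)$ over the jobs served in this visit is
\[
\frac{\lambda_k}{\rho_k}\int_{\rm visit}g\Big(\frac{W^n_k(r)}{n\rho_k}\Big)\de r+o(n),
\]
uniformly over the visits. We add this over the $O(n)$ visits to queue $k$, after the first, that are completed by time $n^2t$. Only $O(n)$ of the jobs counted in (c) are left out. So (c) follows from (b), applied to
\[
f(i,w)=\frac{\lambda_k}{\rho_k}\,\one_{\{q(i)=k\}}\,g(w_k/\rho_k).
\]
The last assertion of the theorem is Proposition \ref{wellposed}, 3). \qed

\subsection{Proof of Theorem \ref{steady}}\label{proofsteady}
Let $U_n$ be uniform on $[0,H_n]$ and independent of the system. We show that $W^n(U_n)/n$ is tight, and then apply Theorem \ref{main} to the system restarted just after $U_n$. Constants $C$ do not depend on $n$ or $t$.

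Write $T'_j=T_j+D_j$ for the end of visit $j$, and let $\mathcal F_j$ be generated by $U_n$, the whole input, $J_0,\dots,J_j$ and $S_0,\dots,S_{j-1}$. Both $T_j$ and $T'_j$ are $\mathcal F_j$-measurable. Given $\mathcal F_j$, the sequence $(J_l,S_l)_{l\geq j}$ is a schedule started from $J_j$.

\paragraph{Tightness.}
The key quantity is $G(t)=\int_0^t|W^n|\,\de I^n$, the microscopic version of the integral in \eqref{limit}. The work present during switchovers is also the central quantity in the pseudo-conservation laws of \cite{BG}.

\begin{lemma}\label{Gbound}
We have $\E G(t)\leq C(1+t)$. Moreover, for every measurable $\psi\geq0$,
\begin{equation}\label{count}
\E\sum_{j:\,T'_j\leq t}\psi(S_j)\leq C(1+t)\max_i\E[\psi(S_0)\mid J_0=i].
\end{equation}
\end{lemma}
\begin{proof}
By irreducibility and $s>0$, there are $L$ and $c>0$ such that $\Pb(S_0+\dots+S_{L-1}\geq c)\geq c$ from every stage. So the expected number of indices $j$ with $S_0+\dots+S_{j-1}\leq t$ is at most $C(1+t)$. These include all $j$ with $T_j'\leq t$. Conditioning each term on $\mathcal F_j$ gives \eqref{count}.

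A job contributes to $G$ at most its size times the switchover time that elapses during its stay. Suppose it arrives at queue $k$ at time $a$, and let $j(a)=\min\{j:T'_j\geq a\}$. This is an $(\mathcal F_j)$-stopping time. Under either rule, the job is served no later than the first visit to $k$ with index larger than $j(a)$. By the strong Markov property, the sum of the switchover times from index $j(a)$ up to that visit has conditional mean at most $C$, given the input. The work arriving by time $t$ has mean at most $C(1+t)$, so these switchovers contribute at most $C(1+t)$ to $\E G(t)$.

It remains to count the switchover, if any, during which the job arrives. The total contribution of these is at most
\[
\sum_{j:\,T'_j\leq t}S_j\big(\bar A^n(T'_j+S_j)-\bar A^n(T'_j)\big).
\]
Given the whole schedule, $T'_j$ is a stopping time for the history of the input. The work arriving at a queue in the next $u$ time units is stochastically dominated by that of a renewal-reward process with an arrival at time $0$. Its conditional mean is therefore at most $C(1+u)$. Now apply \eqref{count} with $\psi(u)=u(1+u)$.
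\end{proof}

\begin{lemma}\label{tight}
The sequence $W^n(U_n)/n$ is tight.
\end{lemma}
\begin{proof}
Fix $R>0$. Call $t\in[0,H_n]$ \emph{bad} if $G(t)-G(a)>R(t-a)/2$ for some $a\in[0,t)$. By Riesz's rising sun lemma, the bad times have Lebesgue measure at most $2G(H_n)/R$. By Lemma \ref{Gbound}, $U_n$ is bad with probability at most $C/R$.

Suppose that $t$ is not bad and $|W^n(t)|>Rn$. Let $a=\sup\{r\leq t:|W^n(r)|\leq Rn\}$. The workload has no downward jumps, so $|W^n(a-)|\leq Rn$. On $(a,t]$ it exceeds $Rn$, hence
\[
I^n(t)-I^n(a)\leq\frac{G(t)-G(a)}{Rn}\leq\frac{t-a}{2n}.
\]
The balance of work on $[a,t]$ now shows that, at every time that is not bad,
\begin{equation}\label{dominate}
|W^n(t)|\leq Rn+\sum_k\Lambda_k(t),\qquad
\Lambda_k(t)=\sup_{a\leq t}\big[A^n_k(t)-A^n_k(a-)-c_k(t-a)\big],
\end{equation}
where $c_k=\rho_k(1-\frac1{2n})$.

The process $\Lambda_k$ is the workload of an ordinary single-server queue with input $A_k^n$ and speed $c_k$. Let $L_m$ be the work found in it by the $m$-th job. By Lindley's recursion, $L_m$ is stochastically dominated by the supremum of a random walk whose steps have bounded variance and mean at most $-\rho_k/(2n\lambda_k)$. Kingman's inequality \cite{Kingman} bounds the mean of such a supremum by the variance of a step divided by twice its absolute mean. So $\E L_m\leq Cn$ for all $m$.

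Job $m$ contributes at most $(L_mb_{k,m}+b_{k,m}^2/2)/c_k$ to $\int_0^{H_n}\Lambda_k$, and $b_{k,m}$ is independent of $L_m$. The event $\{N^n_k(H_n)\leq2\lambda_kH_n\}$ has probability tending to $1$, and the expectation of $\Lambda_k(U_n)$ on this event is at most $Cn$. Thus $\Lambda_k(U_n)/n$ is tight. Since $R$ is arbitrary, \eqref{dominate} proves the lemma.
\end{proof}

\paragraph{The restarted system.}
The residual interarrival times at $U_n$ are tight, because $U_n$ is uniform on a long interval and independent of the input. From the next arrivals on, the input is independent of the past. By Lemma \ref{tight} and the functional central limit theorem, we may therefore pass to a subsequence along which $W^n(U_n)/n$ and the rescaled increments of the input after $U_n$ converge jointly. The two limits are independent, and the second is a Brownian motion with the same law as in (R).

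Let $j^*=\min\{j:T_j\geq U_n\}$ and $T^*=T_{j^*}$. We claim that
\begin{equation}\label{restart}
T^*-U_n=O_\Pb(n),\qquad I^n(T^*)-I^n(U_n)=o_\Pb(n).
\end{equation}
Suppose first that $U_n$ falls in a visit. If the visit is gated, its remaining length is at most $|W^n(U_n)|$. If it is exhaustive, its remaining length is $O_\Pb(n)$, by \eqref{exact} applied from time $U_n$. The switchover that follows has index $\min\{j:T_j'\geq U_n\}$, a stopping time, so its length is tight. Next, by \eqref{count}, the probability that $U_n$ falls in a switchover with remaining length above $\eta n$ is at most
\[
C\max_i\E[(S_0-\eta n)^+\mid J_0=i],
\]
which tends to $0$ for each $\eta>0$. This proves \eqref{restart}.

By \eqref{restart}, $W^n(T^*)/n$ is tight and $|W^n(T^*)|=|W^n(U_n)|+o_\Pb(n)$. Moreover, the rescaled increments of the input after $T^*$ and after $U_n$ differ by $o_\Pb(1)$. Since $j^*$ is an $(\mathcal F_j)$-stopping time, the system restarted at $T^*$ satisfies (A) along a further subsequence, with
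\[
\bar X(t)=V(0)+\sigma B(t)-t .
\]
Here $V(0)$ is the limit in law of $|W^n(U_n)|/n$ and is independent of $B$. Theorem \ref{main} applies; let $(V,I)$ be the corresponding solution of \eqref{limit}.

\paragraph{Identification of the stationary law.}
For fixed $t>0$, part (a) of Theorem \ref{main} and \eqref{restart} give $|W^n(U_n+n^2t)|/n\Rightarrow V(t)$. The laws of $U_n$ and $U_n+n^2t$ differ by at most $n^2t/H_n$ in total variation. Hence $V(t)$ has the same law as $V(0)$.

For $a>0$, apply It\^o's formula to $\Phi(v)=(1+av)e^{-av}$. We have
\[
\Phi'(v)=-a^2ve^{-av},\qquad\Phi''(v)=-a^2(1-av)e^{-av},
\]
and \eqref{limit} gives $\Phi'(V)\,\de I=-a^2\beta e^{-aV}\de t$. All the integrands are bounded. Taking expectations, we obtain
\[
\E\Big[\Big(\frac{\sigma^2}2\big(1-aV(0)\big)+\beta-V(0)\Big)e^{-aV(0)}\Big]=0 .
\]
In terms of $\phi(a)=\E e^{-aV(0)}$, this reads
\[
\Big(1+\frac{\sigma^2a}2\Big)\phi'(a)+\Big(\frac{\sigma^2}2+\beta\Big)\phi(a)=0,\qquad\phi(0+)=1.
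\]
So $\phi(a)=(1+\sigma^2a/2)^{-1-2\beta/\sigma^2}$, and $V(t)$ has the law of $\Gamma$ for every $t$.

\paragraph{Conclusion.}
Up to errors $O(n^2/H_n)$, the two quantities in Theorem \ref{steady} are the expectations of
\[
\int_0^1f\Big(J^n(U_n+n^2r),\frac{W^n(U_n+n^2r)}n\Big)\de r
\qquad\text{and}\qquad
\frac1{\lambda_kn^2}\sum_{m=N^n_k(U_n)+1}^{N^n_k(U_n+n^2)}g\Big(\frac{\omega^n_{k,m}}n\Big).
\]
The first variable is bounded. The second is bounded in $L^2$, because the number of renewals in an interval of length $n^2$ has second moment $O(n^4)$. By \eqref{restart}, replacing $U_n$ with $T^*$ changes each of them by $o_\Pb(1)$. Parts (b) and (c) of Theorem \ref{main}, with $t=1$, therefore give the convergence of their expectations. Since $V(r)$ has the law of $\Gamma$ for every $r$, the limits are those stated. They do not depend on the subsequence, so the whole sequence converges. \qed

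\end{document}
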